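\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The constant term in the $K$-sat model with many clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $K$-sat model with $N$ variables and $\alpha N$ clauses, the expected minimal number of violated clauses per variable is known to be approximated, up to an error $O(\alpha^{1/3})$, by an expression involving the ground state energy of a mixed $p$-spin model. We prove that the error is at most $8\log 2$ for all $K$, $N$ and $\alpha$. This order is optimal for every $K\geq2$. When $N\to\infty$ and then $\alpha\to\infty$, the error converges to a nonzero constant, which we express as an explicit quadratic form in the minimizer of the zero temperature Parisi functional.
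\end{abstract}

\section{Introduction}

Fix integers $K\geq 2$, $N\geq 1$ and a density $\alpha>0$. A random clause is the function
\[
\theta(\sigma)=\prod_{k\leq K}\frac{1+\eps_k\sigma_{i_k}}{2},\qquad \sigma\in\{-1,+1\}^N,
\]
where the indices $i_k$ are uniform on $\{1,\ldots,N\}$, the signs $\eps_k$ are symmetric, and all of them are independent. The assignment $\sigma$ violates the clause when $\theta(\sigma)=1$. Given independent copies $\theta_j$ of $\theta$ and an independent Poisson variable $\pi(\alpha N)$ of mean $\alpha N$, set
\[
H_\alpha(\sigma)=-\sum_{j\leq\pi(\alpha N)}\theta_j(\sigma),\qquad M_{N,\alpha}=\frac1N\max_\sigma H_\alpha(\sigma).
\]
Thus $-M_{N,\alpha}$ is the minimal number of violated clauses per variable. Bayati, Gamarnik and Tetali \cite{BGT} showed that $\E M_{N,\alpha}$ converges as $N\to\infty$. The limit has recently been identified with the zero temperature M\'ezard-Parisi formula, an infimum over hierarchical trials of arbitrary depth; see \cite{PMP,PSAT,OAI}. It vanishes below the satisfiability threshold, which is asymptotic to $2^K\log 2$ for large $K$ \cite{DSS}.

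Our subject is the behaviour above the threshold. Let $H(\sigma)$ be the mixed $p$-spin Hamiltonian, that is, the centered Gaussian process with
\[
\E H(\sigma^1)H(\sigma^2)=N\xi(R_{1,2}),\qquad \xi(q)=(1+q)^K-1,\qquad R_{1,2}=\frac1N\sum_{i\leq N}\sigma_i^1\sigma_i^2 .
\]
Put $M_N=N^{-1}\max_\sigma H(\sigma)$, and define the remainder $\Delta_N(\alpha)$ by
\begin{equation}\label{Delta}
\E M_{N,\alpha}=-\frac{\alpha}{2^K}+\frac{\sqrt\alpha}{2^K}\,\E M_N+\Delta_N(\alpha).
\end{equation}
The order $\sqrt\alpha$ of the second term was found in \cite{CGHS}, and its coefficient was predicted by Leuzzi and Parisi \cite{LP}. Panchenko \cite{Pan} confirmed the prediction by proving that $\Delta_N(\alpha)=O(\alpha^{1/3})$ uniformly in $N$. His argument adapts the work of Dembo, Montanari and Sen \cite{DMS} on extremal cuts, which rests on an interpolation of Guerra and Toninelli \cite{GT}. The method was extended to other constraint satisfaction problems in \cite{Sen,JMSS}, but we are not aware of a later improvement of the estimate for $\Delta_N(\alpha)$. Our first result is as follows.

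\begin{theorem}\label{Th1}
For all $K\geq 2$, $N\geq 1$ and $\alpha>0$, we have $|\Delta_N(\alpha)|\leq 8\log 2$.
\end{theorem}

Since $\xi(1)-\xi(q)\geq 2^{K-1}(1-q)$ on $[-1,1]$, the Sudakov-Fernique comparison with a linear Hamiltonian gives $\E M_N\geq 2^{K/2}/\sqrt{\pi}$. The second term in (\ref{Delta}) therefore exceeds the remainder as soon as $\alpha\geq 100\cdot 2^K$. This is within a constant factor of the threshold, whereas the corresponding scale in \cite{Pan} is $2^{6K}$.

To identify the remainder in the limit, we recall the Parisi formula. Let $\UU$ be the set of nonnegative, nondecreasing, right-continuous, integrable functions on $[0,1)$. For $u\in\UU$, let $\Psi_u$ be the solution of
\begin{equation}\label{PDE}
\partial_q\Psi_u=-\frac{\xi''(q)}{2}\Bigl(\partial_x^2\Psi_u+u(q)(\partial_x\Psi_u)^2\Bigr),\qquad \Psi_u(1,x)=|x|.
\end{equation}
The linear term of $\xi$ acts as a Gaussian external field. Accordingly, with $W_0$ a centered Gaussian variable of variance $\xi'(0)=K$, the Parisi functional is
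\[
\PP(u)=\E\Psi_u(0,W_0)-\frac12\int_0^1 q\,\xi''(q)u(q)\,dq .
\]
By the results of \cite{Tal,PPF,AC,CHL}, in the form stated in \cite[Theorem 1]{Sellke},
\[
P_*:=\lim_{N\to\infty}\E M_N=\min_{u\in\UU}\PP(u),
\]
and the minimizer $u_*$ is unique. Define
\[
\CC(u)=\frac{K(K-1)}{2^K}\iint_{0<r<s<1}(1+2r+s)^{K-2}\,u(r)u(s)\,dr\,ds .
\]

\begin{theorem}\label{Th2}
For every $K\geq 2$, we have $\CC(u_*)>0$ and, as $\alpha\to\infty$,
\[
\lim_{N\to\infty}\E M_{N,\alpha}=-\frac{\alpha}{2^K}+\frac{\sqrt\alpha}{2^K}P_*-\CC(u_*)+o(1).
\]
\end{theorem}

In particular, for no $K$ can the bound in Theorem \ref{Th1} be replaced by one that tends to zero with $\alpha$. For $K=2$ the constant is $\frac14(\int_0^1u_*)^2$.

Theorem \ref{Th1} follows from a comparison of Poisson and Gaussian maxima over an arbitrary finite set. We keep the interpolation of \cite{GT,DMS,Pan}, but we bound its error by a Fisher information, and we absorb that information into a modified free energy. Related ideas appear in recent work on the high-dimensional central limit theorem \cite{AL,CCKK,GZ,SZ}. Entropy estimates for Gibbs weights are used in \cite{GZ}, log-concavity is used to bound third derivatives in \cite[Lemma 4.5]{SZ}, and expected maxima are compared in \cite[Appendix C]{CCKK}. We do not rely on these papers, and we claim no priority for these ingredients. Theorem \ref{Th2} also requires the asymptotic structure of the Gibbs measure, for which we use ultrametricity \cite{PUltra} and the Aizenman-Sims-Starr scheme \cite{ASS}.

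\section{Proof of the uniform bound}\label{Sec2}

Let $\Sigma$ be a finite set, and write $\|a\|=\max_\sigma a_\sigma-\min_\sigma a_\sigma$ for $a\in\Reals^\Sigma$. Given a finitely supported measure $\mu$ on $\Reals^\Sigma$, define
\[
X_\mu=\sum_a\bigl(\pi_a-\mu(a)\bigr)a,\qquad Y_\mu=\sum_a\sqrt{\mu(a)}\,g_a\,a,
\]
where the $\pi_a$ are Poisson of mean $\mu(a)$, the $g_a$ are standard Gaussian, and all are independent. The sum of independent vectors $X_\mu$ and $X_\nu$ has the law of $X_{\mu+\nu}$, and the same holds for $Y$.

\begin{proposition}\label{Prop}
If $\|a\|\leq 1$ on the support of $\mu$ then, for every $x\in\Reals^\Sigma$,
\[
\bigl|\E\max_\sigma(x+X_\mu)_\sigma-\E\max_\sigma(x+Y_\mu)_\sigma\bigr|\leq 8\log|\Sigma|.
\]
\end{proposition}

To deduce Theorem \ref{Th1}, take $\Sigma=\{-1,+1\}^N$ and let $\mu_N$ be $\alpha N$ times the law of $-\theta$. Then $X_{\mu_N}$ is distributed as $H_\alpha+\alpha N/2^K$. Since $\E\theta(\sigma^1)\theta(\sigma^2)=4^{-K}(1+\xi(R_{1,2}))$, the process $Y_{\mu_N}$ is distributed as $2^{-K}\sqrt\alpha\,(H+\sqrt N g)$, where $g$ is an independent standard Gaussian variable. Hence
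\begin{equation}\label{DeltaXY}
N\Delta_N(\alpha)=\E\max X_{\mu_N}-\E\max Y_{\mu_N},
\end{equation}
and Proposition \ref{Prop} applies.

For $\delta>0$ and $t\in[0,1]$, consider the smooth convex function
\[
F_t(x)=\frac1\delta\,\E\log\sum_\sigma\exp\delta\bigl(x+\sqrt t\,Y_\mu\bigr)_\sigma .
\]
It satisfies $\partial_tF_t=\frac12\sum_a\mu(a)\partial_a^2F_t$, where $\partial_a$ is the derivative in the direction $a$. Let $G$ be the Gibbs measure associated with the sum above and $\la\,\cdot\,\ra$ its average. The gradient of $F_t$ is the probability vector $p_\sigma=\E G(\sigma)$. For any $a\in\Reals^\Sigma$, set
\[
v^a_\sigma=\partial_a\log p_\sigma,\qquad I(a)=\sum_\sigma p_\sigma(v^a_\sigma)^2 .
\]
These quantities depend on $t$ and $x$. Note that $\sum_\sigma p_\sigma v^a_\sigma=0$ and that $\sqrt{I}$ is a seminorm.

\begin{lemma}\label{LemF}
For all $t$, $x$ and $a$, the following hold.
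\begin{itemize}
\item[(a)] $|v^a_\sigma|\leq\delta\|a\|$ and $I(a)\leq\delta\,\partial_a^2F_t\leq\delta^2\sum_\sigma p_\sigma a_\sigma^2$.
\item[(b)] $\bigl|F_t(x+a)-F_t(x)-\partial_aF_t(x)-\frac12\partial_a^2F_t(x)\bigr|\leq\frac16\|a\|e^{\delta\|a\|}I(a)$.
\item[(c)] $t\sum_a\mu(a)I(a)\leq 2\log|\Sigma|$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\partial_ap_\sigma=\delta\,\E G(\sigma)(a_\sigma-\la a\ra)$ and $\partial_a^2F_t=\delta\,\E(\la a^2\ra-\la a\ra^2)$. Part (a) follows from these formulas and the Cauchy-Schwarz inequality.

The weight $G(\sigma)$ is jointly log-concave in $x$ and the variables $(g_a)$. By Pr\'ekopa's theorem \cite{Prekopa}, marginals of log-concave functions are log-concave, so $p_\sigma$ is log-concave in $x$. Thus, for $s\in[0,1]$ and $v=v^a$,
\[
r_\sigma:=p_\sigma(x+sa)-p_\sigma(1+sv_\sigma)\leq p_\sigma\bigl(e^{sv_\sigma}-1-sv_\sigma\bigr)\leq\frac{s^2}{2}e^{\delta\|a\|}p_\sigma v_\sigma^2 .
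\]
This bound is one-sided, but that suffices because $\sum_\sigma r_\sigma=0$. Indeed,
\[
\bigl|\partial_aF_t(x+sa)-\partial_aF_t(x)-s\partial_a^2F_t(x)\bigr|=\Bigl|\sum_\sigma a_\sigma r_\sigma\Bigr|\leq\|a\|\sum_\sigma r_\sigma^+\leq\frac{s^2}{2}\|a\|e^{\delta\|a\|}I(a).
\]
Integrating in $s$ gives (b).

For (c), let $g=(g_a)$ and $b_\sigma=\E[gG(\sigma)]/p_\sigma$. By Gaussian integration by parts, the coordinates of $b_\sigma$ are $\sqrt{t\mu(a)}\,v_\sigma^a$. Jensen's inequality and $G(\sigma)\leq1$ give
\[
|b_\sigma|^2=\frac{\E[G(\sigma)\,g\cdot b_\sigma]}{p_\sigma}\leq\log\frac{\E[G(\sigma)e^{g\cdot b_\sigma}]}{p_\sigma}\leq\frac{|b_\sigma|^2}{2}+\log\frac1{p_\sigma}.
\]
Hence $\sum_\sigma p_\sigma|b_\sigma|^2\leq 2\sum_\sigma p_\sigma\log(1/p_\sigma)\leq2\log|\Sigma|$.
\end{proof}

Using (b) and (c) directly in the interpolation would lead to the divergent integral $\int_0^1 dt/t$. We avoid this loss by replacing $F_t$ with an inf- or sup-convolution. Part (c) will be needed only for Theorem \ref{Th2}.

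\begin{proof}[Proof of Proposition \ref{Prop}]
Take $\delta=1/7$ and $\kappa\in\{-1,+1\}$. By Lemma \ref{LemF}(a), the map $y\mapsto\log p(y)$ is $2\delta$-Lipschitz in the supremum norm. Therefore the equation
\[
y+\kappa\log p(y)=x
\]
has a unique solution $y=y(t,x)$, which is continuously differentiable by the implicit function theorem. Define $U_t(x)=F_t(y(t,x))$. We claim that
\begin{equation}\label{infconv}
\kappa U_t(x)=\min_{y'}\Bigl(\kappa F_t(y')+\log\sum_\sigma e^{\kappa(x_\sigma-y'_\sigma)}\Bigr),
\end{equation}
with the minimum attained at $y'=y$. Writing $y'=y+b$ and $p=p(y)$, the claim is that
\[
\kappa\bigl(F_t(y+b)-F_t(y)\bigr)+\log\sum_\sigma p_\sigma e^{-\kappa b_\sigma}\geq0.
\]
For $\kappa=1$, this follows from $F_t(y+b)-F_t(y)\geq p\cdot b$ and Jensen's inequality. For $\kappa=-1$, it follows from
\[
F_t(y+b)-F_t(y)=\frac1\delta\,\E\log\la e^{\delta b}\ra\leq\frac1\delta\log\sum_\sigma p_\sigma e^{\delta b_\sigma}\leq\log\sum_\sigma p_\sigma e^{b_\sigma}.
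\]
Differentiating (\ref{infconv}) at the minimizer, we obtain $\partial_tU_t(x)=(\partial_tF_t)(y)$ and $\nabla U_t(x)=p(y)$. Moreover,
\begin{equation}\label{UF}
0\leq\kappa\bigl(U_t(x)-F_t(x)\bigr)\leq\log|\Sigma|.
\end{equation}
The lower bound holds because $\kappa(y-x)\geq0$ coordinatewise and $F_t$ is increasing. The upper bound comes from the choice $y'=x$.

Now let $\|a\|\leq1$, and evaluate $p$, $v=v^a$, $I=I(a)$ and all derivatives of $F_t$ at $y=y(t,x)$. Put $b=a-\kappa v$. Using $y'=y+b$ in the formula (\ref{infconv}) for $U_t(x+a)$ gives
\[
\kappa U_t(x+a)\leq\kappa F_t(y+b)+\log\sum_\sigma p_\sigma e^{v_\sigma}\leq\kappa F_t(y+b)+\frac{e^\delta}{2}I .
\]
We expand $F_t(y+b)$ by Lemma \ref{LemF}(b), treating $v$ as a fixed direction. We have $\partial_vF_t=0$ and $\partial_v\partial_aF_t=I$. By Lemma \ref{LemF}(a), we also have $0\leq\partial_v^2F_t\leq\delta I$, $\|b\|\leq1+2\delta$ and $I(b)\leq(1+\delta)^2I$. Consequently,
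\begin{align*}
&\kappa\Bigl(U_t(x+a)-U_t(x)-\partial_aU_t(x)-\frac12\partial_a^2F_t(y)\Bigr)\\
&\qquad\leq I\Bigl(-1+\frac\delta2+\frac{e^\delta}{2}+\frac16(1+2\delta)(1+\delta)^2e^{\delta(1+2\delta)}\Bigr)\leq0,
\end{align*}
since the three positive terms are smaller than $0.072$, $0.577$ and $0.337$.

The derivative of $\kappa\,\E U_t(x+X_{(1-t)\mu})$ in $t$ is obtained by evaluating the left hand side above at the point $x+X_{(1-t)\mu}$, taking the expectation, and summing over $a$ with the weights $-\mu(a)$. It is therefore nonnegative. Together with (\ref{UF}), this yields
\[
\kappa\,\E F_0(x+X_\mu)\leq\kappa\,\E U_0(x+X_\mu)\leq\kappa U_1(x)\leq\kappa F_1(x)+\log|\Sigma|
\]
for both values of $\kappa$. It remains to note that $F_1(x)=\E F_0(x+Y_\mu)$ and that $0\leq F_0(x)-\max_\sigma x_\sigma\leq7\log|\Sigma|$.
\end{proof}

\section{Two properties of the Parisi minimizer}

From now on, $K$ is fixed and $C$ denotes constants depending only on $K$. The purpose of this section is to show that near-minimizers of $\PP$ with the correct total mass are close to $u_*$ in $L^1$.

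We use the following facts about equation (\ref{PDE}) from \cite[Section 2.1]{CHL}. They are stated there for even $\xi$, but evenness plays no role in them; see also \cite{EMS,Sellke}. The function $\Psi_u$ is convex and $1$-Lipschitz in $x$, and $\|\Psi_u-\Psi_{\tilde u}\|_\infty\leq C\|u-\tilde u\|_1$. For $q<1$, its $x$-derivatives are continuous on $[0,q]\times\Reals$ and bounded there by continuous functions of $u(q)$. Let $W_q=W_0+\int_0^q\sqrt{\xi''}\,dB$, with $B$ a Brownian motion independent of $W_0$. Then
\begin{equation}\label{control}
\E\Psi_u(0,W_0)=\max_m\,\E\Bigl(\Bigl|W_1+\int_0^1\xi''u\,m\,dq\Bigr|-\frac12\int_0^1\xi''u\,m^2\,dq\Bigr),
\end{equation}
where the maximum is over progressively measurable processes with $|m|\leq1$. It is attained by $m^u_q=\partial_x\Psi_u(q,S_q)$, where $S_q=W_q+\int_0^q\xi''u\,m^u$. The process $m^u$ is a martingale with $dm^u_q=\partial_x^2\Psi_u(q,S_q)\,dW_q$. Finally, the functions $\Gamma_u(q)=\E(m^u_q)^2$ and $\chi_u(q)=\E\,\partial_x^2\Psi_u(q,S_q)$ satisfy
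\begin{equation}\label{chi}
d\chi_u=-u\,d\Gamma_u\quad\mbox{on }[0,1).
\end{equation}

The drift of $S$ is nondecreasing in the space variable. Hence, given $B$, the variable $S_1$ is a strictly increasing function of $W_0$, and so $S_1\neq0$ almost surely. Since the convex functions $\Psi_u(q,\cdot)$ converge to $|x|$ as $q\to1$, we get $m_1^u:=\lim_{q\to1}m^u_q=\mathrm{sign}(S_1)$. In particular, $\Gamma_u$ is continuous on $[0,1]$ and $\Gamma_u(1)=1$. Inserting a martingale $m$ with $|m|\leq1$ in (\ref{control}) and using $|y|\geq m_1y$, we obtain
\begin{equation}\label{J}
\PP(u)\geq J_u(m):=\E m_1W_1+\frac12\int_0^1\xi''(q)u(q)\bigl(\E m_q^2-q\bigr)\,dq,
\end{equation}
with equality for $m=m^u$. Martingale representations of this kind appear in \cite{Mourrat}. Identities similar to the next one are used in \cite{EMS,Sellke} under a no overlap gap assumption, which we do not make.

\begin{lemma}\label{LemMass}
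We have $\int_0^1\xi'(q)u_*(q)\,dq=P_*$. In particular, $u_*\neq0$ and $\CC(u_*)>0$.
\end{lemma}

\begin{proof}
Write $u,m,\Gamma,\chi$ for the objects associated with $u_*$, and let $D(q)=\Gamma(q)-q$. For $\tilde u\in\UU$ and $u_\epsilon=u+\epsilon(\tilde u-u)$, inequality (\ref{J}) gives
\[
0\leq\PP(u_\epsilon)-\PP(u)\leq\frac\epsilon2\int_0^1\xi''(\tilde u-u)(\Gamma_{u_\epsilon}-q)\,dq.
\]
For each $q<1$, the facts listed above imply that $\partial_x\Psi_{u_\epsilon}\to\partial_x\Psi_u$ uniformly on $[0,q]\times\Reals$ as $\epsilon\to0$. By Gronwall's inequality, $\Gamma_{u_\epsilon}(q)\to\Gamma(q)$. Thus $\int_0^1\xi''(\tilde u-u)D\geq0$. The choices $\tilde u=u+1_{[q,1)}$, $\tilde u=0$ and $\tilde u=2u$ show that
\begin{equation}\label{opt}
\Lambda(q):=\int_q^1\xi''D\geq0,\qquad\int_{[0,1)}\Lambda\,du=\int_0^1\xi''uD=0,
\end{equation}
where $du$ is the measure with distribution function $u$. So $\Lambda$ attains its minimum at every point of the support of $du$, and $D$ vanishes at these points. (At $q=0$, minimality gives $D(0)\leq0$, while $D(0)=\Gamma(0)\geq0$.)

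For $q\geq1/2$, the inequality $\Lambda(2q-1)\geq0$ and the monotonicity of $\Gamma$ imply that $1-\Gamma(q)\leq C(1-q)$. Since $|m_1|=1$, we have $\E|m_1-m_q|=1-\Gamma(q)$. By H\"older's inequality,
\[
\int_q^1\xi''\chi=\E(m_1-m_q)(W_1-W_q)\leq\|m_1-m_q\|_{4/3}\|W_1-W_q\|_4\leq C(1-q)^{5/4}.
\]
As $\chi$ is nonnegative and nonincreasing, $\chi(q)\to0$ when $q\to1$. Now (\ref{J}), (\ref{opt}), Gaussian integration by parts in $W_0$, and (\ref{chi}) give
\[
P_*=\E m_1W_1=\xi'(0)\chi(0)+\int_0^1\xi''\chi=-\int_0^1\xi'\,d\chi=\int_0^1\xi'u\,d\Gamma .
\]
To replace $d\Gamma$ by $dq$, we write
\[
\int_0^q\xi'u\,dD=\xi'(q)u(q)D(q)-\int_0^q\xi''uD-\int_{[0,q]}\xi'D\,du .
\]
The last term is zero. As $q\to1$, the middle term tends to zero by (\ref{opt}). So does the first, because $|D(q)|\leq C(1-q)$ and $(1-q)u(q)\leq\int_q^1u$. This proves the identity, and the final assertion follows from $P_*>0$.
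\end{proof}

\begin{lemma}\label{LemStab}
For every $\epsilon>0$ there is $\eta>0$ such that any $u\in\UU$ with $\PP(u)\leq P_*+\eta$ and $\int_0^1\xi'u\leq P_*+\eta$ satisfies $\|u-u_*\|_1\leq\epsilon$.
\end{lemma}

\begin{proof}
Suppose that $u_n$ satisfies the hypotheses with $\eta=1/n$. Then $\|u_n\|_1\leq C$ and $u_n(q)\leq C/(1-q)$. By Helly's theorem, a subsequence converges almost everywhere to some $u\in\UU$. The function $\Gamma_u(q)-q$ is continuous and vanishes at $q=1$, so $J_{u_n}(m^u)\to J_u(m^u)=\PP(u)$ along this subsequence. By (\ref{J}), $\PP(u)\leq P_*$, and hence $u=u_*$. Lemma \ref{LemMass} and dominated convergence now give
\[
\int_0^1\xi'|u_n-u_*|=2\int_0^1\xi'(u_*-u_n)^++\int_0^1\xi'u_n-P_*\to0 .
\]
Since $\xi'\geq K$ on $[0,1]$, every such sequence has a subsequence converging to $u_*$ in $L^1$, which proves the lemma.
\end{proof}

\section{Proof of the formula for the constant term}

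Let $\alpha$ be large, and choose
\[
\delta=\alpha^{-1/5},\qquad\beta=\frac{\delta\sqrt\alpha}{2^K}.
\]
For $t\in[0,1]$, let $V_t[\mu]=X_{(1-t)\mu}+Y_{t\mu}$ with independent summands, and abbreviate $V_t=V_t[\mu_N]$. We add the usual perturbation
\[
h_N(\sigma)=N^{1/3}\sum_{k\geq1}2^{-k}w_k\,g_k(\sigma),
\]
where the $g_k$ are independent centered Gaussian processes with covariances $R_{1,2}^k$, and $w=(w_k)\in[1,2]^{\mathbb N}$. We write $dw$ for the product of uniform measures. The expectation $\E$ is always taken with $w$ fixed. Define
\[
Z_N=\sum_\sigma\exp\bigl(\delta V_t(\sigma)+h_N(\sigma)\bigr),\qquad\varphi_N(t)=\frac{1}{N\delta}\E\log Z_N,
\]
and let $\la\,\cdot\,\ra$ denote the average over independent replicas from the corresponding Gibbs measure. The symbol $o_N(1)$ stands for a quantity that tends to zero as $N\to\infty$ with $\alpha$ fixed, uniformly in $t$ and $w$. For instance, $N^{-1}\E\max|h_N|=o_N(1)$.

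Let $\theta$ be a new independent clause, $\bar\theta=\la\theta\ra$ and $\phi(q)=((1+q)/2)^K$. Averaging over the clause, we find $\E\bar\theta=2^{-K}$ and
\begin{equation}\label{moments}
\E\bar\theta^2=2^{-K}\E\bigl\la\phi(R_{1,2})\bigr\ra,\qquad
\E\bar\theta^3=2^{-K}\E\Bigl\la\phi\Bigl(\frac{R_{1,2}+R_{1,3}+R_{2,3}-1}{2}\Bigr)\Bigr\ra .
\end{equation}

\paragraph{Step 1: the entropy is negligible.}
Adding the clause $\theta$ to the system lowers $\la\theta\ra$ by
\[
\bar\theta-\frac{\bar\theta e^{-\delta}}{1-\bar\theta+\bar\theta e^{-\delta}}\geq(1-e^{-\delta})\bar\theta(1-\bar\theta).
\]
Poisson and Gaussian integration by parts therefore give $\E\la V_t\ra\geq(1-e^{-\delta})\alpha N\,\E\bar\theta(1-\bar\theta)$. On the other hand, Proposition \ref{Prop}, applied conditionally on $Y_{t\mu_N}$, gives
\begin{equation}\label{maxV}
\E\la V_t\ra\leq\E\max V_t\leq N\bigl(2^{-K}\sqrt\alpha\,\E M_N+8\log2\bigr).
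\end{equation}
Since $\E\bar\theta(1-\bar\theta)=4^{-K}\E\la\xi(1)-\xi(R_{1,2})\ra$ and $\E M_N\leq C$, we conclude that
\begin{equation}\label{apriori}
\beta\,\E\bigl\la\xi(1)-\xi(R_{1,2})\bigr\ra\leq\E M_N+C\delta .
\end{equation}
In particular, $N^{-1}\sum_i\E(1-\la\sigma_i\ra^2)=\E\la1-R_{1,2}\ra\leq C/\beta$. The less likely value of $\sigma_i$ has Gibbs probability at most $(1-\la\sigma_i\ra^2)/2$. By subadditivity of entropy and Jensen's inequality, the expected entropy of the Gibbs measure is at most $CN\beta^{-1}\log\beta$. Since $\log Z_N$ is the sum of this entropy and $\la\delta V_t+h_N\ra$, and since $\beta\delta=2^{-K}\alpha^{1/10}$,
\begin{equation}\label{ent}
\Bigl|\varphi_N(t)-\frac1N\E\max V_t\Bigr|\leq C\alpha^{-1/10}\log\alpha+o_N(1).
\end{equation}

\paragraph{Step 2: only the third derivative contributes.}
Take $\mu=\mu_N$ in the definition of $F_t$, and let
\[
f(s)=F_t(x-s\theta),\qquad x=X_{(1-t)\mu_N}+h_N/\delta .
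\]
Differentiating as in Section \ref{Sec2}, we have
\begin{equation}\label{phider}
\varphi_N'(t)=-\alpha\,\E\Bigl(f(1)-f(0)-f'(0)-\frac12f''(0)\Bigr).
\end{equation}
The difference $f(s)-f(0)$ is the average of $\delta^{-1}\log(1-\bar\theta+\bar\theta e^{-\delta s})$ over $Y_{\mu_N}$. The $k$th derivative of this expression is $(-1)^k\delta^{k-1}$ times the $k$th cumulant of a Bernoulli variable, whose variance is within a factor $e^{\delta|s|}$ of $\bar\theta(1-\bar\theta)$. For $2\leq k\leq6$, such a cumulant is bounded by a constant times the variance. Hence, by (\ref{apriori}),
\begin{equation}\label{fk}
\alpha\,\E\sup_{|s|\leq1/\delta}|f^{(k)}(s)|\leq C\delta^{k-2}\sqrt\alpha .
\end{equation}
For $k=5$ this is $C\alpha^{-1/10}$, but for $k=4$ we need a better estimate. Let $\ell=\alpha^{1/10}\leq1/\delta$. Lemma \ref{LemF}(b) with $a=\pm\ell\theta$ gives
\[
|f(\ell)+f(-\ell)-2f(0)-\ell^2f''(0)|\leq\ell^3I(\theta).
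\]
Comparing this with the Taylor expansion of the left hand side, we get
\[
|f^{(4)}(0)|\leq\frac{12\,I(\theta)}{\ell}+\ell^2\sup_{|s|\leq\ell}|f^{(6)}(s)|.
\]
By Lemma \ref{LemF}(a) and (c), $\alpha\,\E I(\theta)\leq\min(\alpha,2/t)$. Together with (\ref{fk}), this shows that
\[
\alpha\int_0^1\E|f^{(4)}(0)|\,dt\leq C\alpha^{-1/10}\log\alpha.
\]
Finally, $\E f'''(0)=-\delta^2\E(\bar\theta-3\bar\theta^2+2\bar\theta^3)=-\delta^22^{-K}\E\la T\ra$ by (\ref{moments}), where
\[
T=1-\phi(R_{1,2})-\phi(R_{1,3})-\phi(R_{2,3})+2\phi\Bigl(\frac{R_{1,2}+R_{1,3}+R_{2,3}-1}{2}\Bigr).
\]
Integrating (\ref{phider}) and using (\ref{DeltaXY}) and (\ref{ent}), we arrive at
\begin{equation}\label{third}
\Delta_N(\alpha)=-\frac{2^K\beta^2}{6}\int_0^1\E\la T\ra\,dt+O(\alpha^{-1/10}\log\alpha)+o_N(1).
\end{equation}

\paragraph{Step 3: the law of three overlaps.}
Let $\gamma(q)=\E\la1\{R_{1,2}\leq q\}\ra$ for $q\in[0,1)$. This function depends on $\alpha$, $N$, $t$ and $w$. By the Gaussian and Poisson Poincar\'e inequalities, the variance of $\log Z_N$ is $O(N)$ for fixed $\alpha$, uniformly over $w_k\in[0,3]$. By \cite[Theorem 3.2]{book}, the errors in the Ghirlanda-Guerra identities then tend to zero in $L^1(dw)$, for each $t$.

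An overlap array satisfying these identities has the following properties; see \cite{PUltra} and \cite[Chapter 2]{book}. It is nonnegative and ultrametric, so the two smallest of $R_{1,2},R_{1,3},R_{2,3}$ coincide. If $\zeta$ is the law of $R_{1,2}$, then
\begin{equation}\label{GG}
\Prob(R_{1,2}\in A,\,R_{1,3}\in A')=\frac12\zeta(A\cap A')+\frac12\zeta(A)\zeta(A').
\end{equation}
The law of the whole array is a continuous function of $\zeta$, and it is a limit of the laws given by Ruelle probability cascades.

Consider any bounded, weakly continuous functional of the law of the overlap array. Its value for our system differs from its value for the Ghirlanda-Guerra array with distribution function $\gamma$ by an error that tends to zero in $L^1(dt\,dw)$. Indeed, otherwise we could fix $t$ and choose $w=w(N)$ along a subsequence so that the identities hold in the limit while the error stays away from zero, contradicting the properties above. We denote such errors by $\eta_N$.

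Let us compute $\E T$ for a Ghirlanda-Guerra array with distribution function $\gamma$. Write $R_-$ and $R_+$ for the smallest and the largest of the three overlaps. Ultrametricity and (\ref{GG}) give, for $r\leq s$,
\begin{align*}
\Prob(R_+\leq s)&=\Prob(R_{1,2}\leq s,\,R_{1,3}\leq s)-\Prob(R_{1,2}\leq s<R_{2,3})=\gamma(s)^2,\\
\Prob(R_-\leq r,\,R_+\leq s)&=\gamma(r)^2+3\,\Prob(R_{1,2}\leq r<R_{1,3}\leq s)=\frac32\gamma(r)\gamma(s)-\frac12\gamma(r)^2.
\end{align*}
Also, $T=1-2\phi(R_-)-\phi(R_+)+2\phi(R_-+(R_+-1)/2)$. This expression vanishes when $R_+=1$, so
\[
T=\int_{R_+}^1\Bigl[\phi'(s)-\phi'\Bigl(\frac{3s-1}{2}\Bigr)+\int_{R_-}^s\phi''\Bigl(r+\frac{s-1}{2}\Bigr)dr\Bigr]ds .
\]
When we take the expectation, the terms containing $\gamma^2$ cancel, because
\[
\frac12\int_r^1\phi''\Bigl(r+\frac{s-1}{2}\Bigr)ds=\phi'(r)-\phi'\Bigl(\frac{3r-1}{2}\Bigr).
\]
What remains is
\[
\E T=\frac32\iint_{0<r<s<1}\phi''\Bigl(r+\frac{s-1}{2}\Bigr)\gamma(r)\gamma(s)\,dr\,ds=\frac{6}{2^K}\,\CC(\gamma).
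\]
Averaging (\ref{third}) over $w$, we therefore obtain
\begin{equation}\label{DeltaC}
\Delta_N(\alpha)=-\iint\CC(\beta\gamma)\,dt\,dw+O(\alpha^{-1/10}\log\alpha)+o_N(1).
\end{equation}

\paragraph{Step 4: a cavity computation.}
It remains to show that $\beta\gamma$ is typically close to $u_*$. We first replace Poisson terms by Gaussian ones in a way that remains accurate at low temperature. If $\nu$ is a measure on $\{-1,0\}^\Sigma$, then
\begin{equation}\label{sandwich}
\E F_0(x+Y_{e^{-\delta}\nu})\leq\E F_0(x+V_t[\nu])\leq\E F_0(x+Y_{e^{\delta}\nu}).
\end{equation}
To see this, recall from Step 2 that $\partial_a^2F_0(x+sa)$ is within a factor $e^{\delta}$ of $\partial_a^2F_0(x)$ for $a\in\{-1,0\}^\Sigma$ and $s\in[0,1]$. Hence $F_0(x+a)-F_0(x)-\partial_aF_0(x)$ is within the same factor of $\frac12\partial_a^2F_0(x)$. It follows that $\E F_0(x+X_{(1-s)\nu}+Y_{sc\nu})$ is nondecreasing in $s$ for $c=e^\delta$ and nonincreasing for $c=e^{-\delta}$. This proves (\ref{sandwich}) for $t=0$. The general case follows by conditioning on $Y_{t\nu}$, since $\E F_0(x+Y_{c\nu})$ is nondecreasing in $c$.

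Put $\beta_\pm=e^{\pm\delta/2}\beta$. Let $z$, $z'$ and $y$ be independent centered Gaussian processes on $\{-1,+1\}^N$ with covariances $\xi'(R_{1,2})$, $\xi'(R_{1,2})$ and $(K-1)(1+R_{1,2})^K$. Define
\[
A_N=\E\log\bigl\la2\cosh(\beta_-z(\sigma))\,e^{\beta_-z'(\sigma)}\bigr\ra,\qquad B_N=\E\log\bigl\la e^{\beta_+y(\sigma)}\bigr\ra .
\]
For fixed $\alpha$, both are bounded by Jensen's inequality. Let $\tilde Z$ be defined as $Z_{N+1}$, but with $\mu_{N+1}$ replaced by $\tilde\mu=(1+1/N)^{K-1}\mu_{N+1}$. The measure $\tilde\mu-\mu_{N+1}$ has mass $\alpha(K-1)+o_N(1)$, so the upper bound in (\ref{sandwich}) gives
\[
\E\log\tilde Z\leq\E\log Z_{N+1}+B_{N+1}+o_N(1).
\]
For a lower bound, write configurations of $N+1$ spins as $(\sigma,\rho)$. Replacing $h_{N+1}(\sigma,\rho)$ by $h_N(\sigma)$ changes the covariance by $O(N^{-1/3})$, and hence changes $\E\log\tilde Z$ by $o_N(1)$. We split $\tilde\mu$ according to the number of times the index $N+1$ occurs in a clause. The clauses without this index form exactly the measure $\mu_N$. The centered contribution of the clauses in which it occurs more than once can be dropped by Jensen's inequality. The clauses in which it occurs once form a measure $\nu$ of mass $\alpha K$, and $\delta Y_\nu$ has covariance $\beta^2(1+\rho^1\rho^2)\xi'(R_{1,2})$. Thus $\delta Y_\nu$ is distributed as $\beta(\rho z(\sigma)+z'(\sigma))$, and the lower bound in (\ref{sandwich}) gives
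\[
\E\log\tilde Z\geq\E\log Z_N+A_N-o_N(1).
\]
Combining the two bounds, summing over $N$, and using (\ref{maxV}) and (\ref{ent}), we get
\begin{equation}\label{ASS}
\frac1n\sum_{N\leq n}(A_N-B_N)\leq\delta\varphi_n(t)+o_n(1)\leq\beta P_*+C\delta+o_n(1).
\end{equation}

The quantities $A_N$ and $B_N$ are continuous functionals of the law of the overlap array, as one sees by truncating the Gaussian fields and approximating the logarithm by polynomials \cite[Theorem 1.3]{book}. On a Ruelle cascade they are computed by the Parisi recursion \cite[Theorem 2.9]{book}, in which the contributions of the independent fields $z$ and $z'$ add up. Set $u=\beta_-\gamma\in\UU$. The contribution of $z$ is $\beta_-\E\Phi(0,W_0)$, where $\Phi$ solves the equation in (\ref{PDE}) with the terminal condition $\beta_-^{-1}\log2\cosh(\beta_-x)\geq|x|$. The recursion is monotone in the terminal condition, so $\Phi\geq\Psi_u$. A field with covariance $c(R_{1,2})$ that enters linearly in the exponent contributes $\frac12\int_0^1c'\gamma$. By Step 3, we conclude that
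\[
A_N\geq\beta_-\E\Psi_u(0,W_0)+\frac{\beta_-^2}{2}\int_0^1\xi''\gamma\,dq-\eta_N,\qquad
B_N=\frac{\beta_+^2}{2}\int_0^1(1+q)\xi''\gamma\,dq+\eta_N .
\]
Since $\int_0^1\xi'\gamma=\E\la\xi(1)-\xi(R_{1,2}^+)\ra$, inequality (\ref{apriori}) gives
\begin{equation}\label{mass}
\int_0^1\xi'u\leq\E M_N+C\delta .
\end{equation}
In particular, $\|u\|_1\leq C$, and therefore $(A_N-B_N)/\beta_-\geq\PP(u)-C\delta-\eta_N$. Let $\Av_n$ denote the average over $N\leq n$, $t$ and $w$. Then (\ref{ASS}) implies that
\[
\limsup_{n\to\infty}\Av_n\bigl(\PP(u)-P_*\bigr)\leq C\delta .
\]

The difference $\PP(u)-P_*$ is nonnegative. Given $\epsilon>0$, take $\eta$ from Lemma \ref{LemStab}. By Markov's inequality and (\ref{mass}), for all large $\alpha$,
\[
\limsup_{n\to\infty}\Av_n\|u-u_*\|_1\leq\epsilon+C\delta/\eta .
\]
The form $\CC$ is Lipschitz on bounded subsets of $L^1$, and $\beta\gamma=e^{\delta/2}u$. Since $\Delta_N(\alpha)$ converges as $N\to\infty$, its limit equals its Ces\`aro limit. Thus (\ref{DeltaC}) gives
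\[
\Bigl|\lim_{N\to\infty}\Delta_N(\alpha)+\CC(u_*)\Bigr|\leq C\bigl(\epsilon+\delta/\eta+\alpha^{-1/10}\log\alpha\bigr)+C\delta.
\]
Letting $\alpha\to\infty$ and then $\epsilon\to0$ completes the proof of Theorem \ref{Th2}. \qed

\section{Some comments}

Proposition \ref{Prop} uses nothing about the clauses except that their oscillation is bounded. It applies to any problem with $N$ variables taking $d$ values and a Poisson number of i.i.d.\ constraints with values in $[0,1]$. The expected optimum per variable is then within $8\log d$ of that of the Gaussian model with the same mean and covariance, even if the assignments are restricted to an arbitrary subset. This covers the Poisson versions of the cut, bisection and constraint satisfaction problems in \cite{DMS,Sen,JMSS}. We have not tried to optimize the constant $8$.

Theorem \ref{Th2} could be proved without the M\'ezard-Parisi formula because the third moment of a clause is a function of the ordinary overlaps, by the symmetry of the signs. The fourth moment involves the multi-overlap $N^{-1}\sum_i\sigma_i^1\sigma_i^2\sigma_i^3\sigma_i^4$, which we only had to bound. Our argument gives no rate for the $o(1)$ term, since Lemma \ref{LemStab} is proved by compactness. To find the next term of the expansion by this method, one would need a quantitative version of that lemma as well as a description of this multi-overlap.

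\end{document}
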